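\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asummability and deformations of Coxeter arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Translate the reflecting hyperplanes of a root system to all levels in a finite set $S$. It was recently asked when the regions of such an arrangement are exactly the $k$-asummable functions of threshold logic, when $k$ can be chosen independently of the rank, and what the smallest $k$ is. We prove a trichotomy for $A_{n-1}$, $B_n$, $C_n$ and $D_n$: the smallest $k$ is infinite, or grows linearly with $n$, or is eventually constant. The case that occurs does not depend on the type, and we decide it by a finite criterion on $S$. Among sets of positive levels, only the extended Linial arrangements have bounded $k$. Bernardi's transitivity condition is sufficient for boundedness, but it is not necessary. We also determine the smallest $k$ for the extended Shi and Catalan arrangements of all types, and for the extended Linial arrangements of types $A$ and $C$.
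\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be an irreducible reduced crystallographic root system in a Euclidean space $V$, with a fixed set $\Phi^+$ of positive roots. For $\alpha\in\Phi^+$ and $s\in\bbR$, put $H_{\alpha,s}=\{x\in V\mid(\alpha,x)=s\}$. A nonempty finite set $S\subset\bbR$ of \emph{levels} defines a deformation of the Coxeter arrangement,
\begin{equation}\label{eq-arr}
\caA_S(\Phi):=\{H_{\alpha,s}\mid \alpha\in\Phi^+,\ s\in S\}.
\end{equation}
For integers $a\le b$, write $[a,b]=\{a,a+1,\dots,b\}$. The sets $[-m,m]$, $[1-m,m]$ and $[1,m]$ give the extended \emph{Catalan}, \emph{Shi} and \emph{Linial} arrangements.

A \emph{sign vector} is a choice of one open side of each hyperplane. It is \emph{realizable} if the chosen sides have a common point, so the realizable sign vectors are the regions. For several arrangements, realizability can be tested locally. Scott and Suppes \cite{SS} characterized semiorders, which correspond to $S=\{-1,1\}$ in type $A$, by conditions on four points. Shi \cite{Shi} characterized his admissible sign types by conditions in rank two; see Athanasiadis \cite{At} for the dominant regions of the extended Catalan arrangements. Postnikov and Stanley \cite{PS} described the regions of the Linial arrangement of type $A$ by semiacyclic tournaments, for which short cycles suffice. Hetyei \cite{Het} extended this to intervals of levels in type $A$, using weighted digraphs and the Farkas lemma.

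The recent paper \cite{HO} places such results in threshold logic. If $s\ne0$, the two sides of $H_{\alpha,s}$ are given by $(\alpha/s,x)>1$ and $(\alpha/s,x)<1$. Given a sign vector, call the point $\alpha/s$ \emph{true} if the first side is chosen, and \emph{false} otherwise. The origin counts as false. For $s=0$ we record the root $\beta=\pm\alpha$ for which the chosen side is $(\beta,x)>0$. The sign vector is \emph{$k$-summable} if there is an equation
\begin{equation}\label{eq-sum}
p_1+\dots+p_j+\sum_\beta c_\beta\beta=q_1+\dots+q_j,\qquad 0\le j\le k,
\end{equation}
where the $p_i$ are true and the $q_i$ are false (repetitions allowed), $\beta$ runs over the recorded roots, $c_\beta\ge0$, and $j$ and the $c_\beta$ are not all zero. Otherwise it is \emph{$k$-asummable}. When $0\notin S$ this is the classical notion \cite{El,TZ}. When $0\in S$, \eqref{eq-sum} is our way of making the recorded signs enter; Remark \ref{rmk-zero} shows that the classification is not sensitive to this choice.

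A realizable sign vector is $k$-asummable for all $k$. We put
\[
\kappa(\Phi,S):=\min\{k\ge1\mid\text{every $k$-asummable sign vector is realizable}\},
\]
with $\min\emptyset=\infty$. In \cite{HO}, the semiacyclic property of a set of roots is identified with $2$-asummability and is shown to describe the threshold functions for hyperplanes of level one. Question 6.2 of that paper asks for which deformations some $k$ works, for a classification of those for which $k$ is bounded independently of the rank, and for the smallest $k$.

The purpose of this paper is to answer that question for the arrangements \eqref{eq-arr}. Only the classical types matter for boundedness. Let $\Phi_n$ denote one of the four series $A_{n-1}$, $B_n$, $C_n$, $D_n$, so that $n$ is the number of coordinates. The answer involves the following graphs.

\begin{defi}\label{def-strand}
A \emph{labelled set} is a finite set $Z$ with a linear order $\lhd$ and a \emph{height} function $h\colon Z\to\bbR$. In the graph $\Gamma_S(Z)$, two elements $u\lhd v$ are adjacent if and only if $h(u)-h(v)\in S$.

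Let $S\subset\bbZ$. A \emph{double strand of span $N$} is a labelled set $Z=X\sqcup Y$ with integer heights such that
\begin{itemize}
\item[$\bullet$] $\Gamma_S(X)$ and $\Gamma_S(Y)$ are connected, and no edge joins $X$ to $Y$;
\item[$\bullet$] each of $X$ and $Y$ has an element of height $\le0$ and an element of height $\ge N$.
\end{itemize}
We say that $S$ \emph{splits} if it has double strands of every span.
\end{defi}

Multiplying $S$ by a positive number does not change $\kappa$. We call $S$ \emph{primitive} if $S\subset\bbZ$ and $\gcd S=1$, and we then write $M=\max_{s\in S}|s|$. Apart from the Coxeter arrangement $S=\{0\}$, where $\kappa=1$, every set of levels with rational ratios is a positive multiple of a primitive set.

\begin{thm}\label{thm-main}
Fix any of the four classical series.
\begin{itemize}
\item[(i)] If two nonzero levels have irrational ratio, then $\kappa(\Phi_n,S)=\infty$ for all $n\ge4$.
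\item[(ii)] If $S$ is primitive and splits, then there is $\delta>0$ such that $\delta n\le\kappa(\Phi_n,S)\le(2n+1)M$ for all large $n$.
\item[(iii)] If $S$ is primitive and does not split, then $\kappa(\Phi_n,S)$ is finite and constant for all large $n$.
\end{itemize}
A primitive set $S$ splits if and only if it has a double strand of span
\[
N_0:=2(4Mw)^w+1,\qquad\text{where } w=4M|S|.
\]
This can be decided by a finite search, and the constant value in \emph{(iii)} is computable from $S$ and the series.
\end{thm}

In the most natural cases the criterion takes a closed form. Following Bernardi \cite{Be}, a set $S\subset\bbZ$ is \emph{transitive} if for all integers $s,t\notin S$,
\begin{equation}\label{eq-trans}
st>0\ \Rightarrow\ s+t\notin S,\qquad s>0\ge t\ \Rightarrow\ \pm(s-t)\notin S.
\end{equation}

\begin{thm}\label{thm-explicit}
Let $S$ be primitive. Call $S$ \emph{bounded} if $\sup_n\kappa(\Phi_n,S)<\infty$.
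\begin{itemize}
\item[(i)] If $S$ is bounded, then $M\le|S|$. Thus there are only finitely many bounded primitive sets of each cardinality.
\item[(ii)] A set of nonnegative levels is bounded if and only if it is $[1,M]$ or $[0,M]$.
\item[(iii)] An interval $[a,b]$ with $a<b$ is bounded if and only if $a\le1$ and $b\ge-1$.
\item[(iv)] If $S$ or $-S$ is transitive, then $S$ is bounded. The converse fails for $S=\{\pm2,\pm4,\pm5\}$.
\end{itemize}
\end{thm}

For the three families named in \cite{HO}, we obtain the following exact values.

\begin{thm}\label{thm-values}
Let $m\ge1$.
\begin{itemize}
\item[(i)] For every $\Phi$ of rank at least two, $\kappa(\Phi,[-m,m])=\kappa(\Phi,[1-m,m])=m$.
\item[(ii)] If $\Phi$ is $A_{n-1}$ or $C_n$ with $n\ge4$, then $\kappa(\Phi,[1,m])=\max\{2,2m-1\}$.
\end{itemize}
\end{thm}

We do not treat deformations in which the set of levels varies with the root. Outside the cases of Theorem \ref{thm-values}, we give an algorithm for the smallest $k$ rather than a formula.

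The paper is organized as follows. In Section 2 we translate summability into certificates of infeasibility, and relate these to cycles in $\Gamma_S$. Theorem \ref{thm-main} is proved in Section 3, and Theorem \ref{thm-explicit} in Section 4. Section 5 computes the exact values.

\section{Summability, certificates and holes}

\subsection{Certificates}
For $\beta\in\Phi$, put $S_\beta=S$ if $\beta$ is positive and $S_\beta=-S$ if $\beta$ is negative. A pair $(\beta,t)$ with $t\in S_\beta$ stands for the inequality $(\beta,x)>t$. The two sides of a hyperplane are then $(\beta,t)$ and $(-\beta,-t)$, and a sign vector is a set $\eps$ containing exactly one of these two pairs for each hyperplane. If $(\beta,t)\in\eps$ and $t\neq0$, the point $\beta/t$ is true for $t>0$ and false for $t<0$.

\begin{defi}
A \emph{certificate} for $\eps$ is a nonzero family of real numbers $c_{\beta,t}\ge0$, indexed by $(\beta,t)\in\eps$, such that
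\[
\sum c_{\beta,t}\,\beta=0,\qquad \sum c_{\beta,t}\,t\ge0,\qquad c_{\beta,t}\,t\in\bbZ\ \text{ for all }(\beta,t).
\]
Its \emph{weight} is $\sum_{t>0}c_{\beta,t}\,t$.
\end{defi}

\begin{lemma}\label{lemma-cert}
A sign vector is $k$-summable if and only if it has a certificate of weight at most $k$. A realizable sign vector has no certificate. If $S\subset\bbZ$, then every non-realizable sign vector has a certificate with integer entries. In particular, $\kappa(\Phi,S)<\infty$ in this case.
\end{lemma}

\begin{proof}
Given a certificate, take each point $\beta/t$ with multiplicity $c_{\beta,t}|t|$, and add $\sum c_{\beta,t}t$ copies of the origin to the false side. This gives \eqref{eq-sum}, with $j$ equal to the weight. The construction can be reversed.

If $x$ realizes $\eps$, then a certificate would give $0<\sum c_{\beta,t}((\beta,x)-t)\le0$. The third statement is Motzkin's transposition theorem over the rationals \cite[Section 7.8]{Sc}: a finite system of strict inequalities $(\beta,x)>t$ has no solution if and only if some nonzero nonnegative combination has $\sum c\beta=0$ and $\sum ct\ge0$. The last statement follows because there are finitely many sign vectors.
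\end{proof}

All our lower bounds come from the next lemma.

\begin{lemma}\label{lemma-point}
Let $x^\circ\in V$. Suppose that the hyperplanes of $\caA_S(\Phi)$ through $x^\circ$ are exactly the $L$ distinct hyperplanes $(\beta_i,x)=t_i$, $1\le i\le L$. Suppose also that $\beta_1+\dots+\beta_L=0$ is, up to a scalar, the only linear relation among the $\beta_i$. Then
\begin{equation}\label{eq-lower}
\kappa(\Phi,S)\ge\inf\Big\{c\sum_{t_i>0}t_i\ \Big|\ c>0,\ ct_1,\dots,ct_L\in\bbZ\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eps$ consist of the pairs $(\beta_i,t_i)$ and of all the inequalities satisfied by $x^\circ$. Since $\sum\beta_i=0$ and $\sum t_i=\sum(\beta_i,x^\circ)=0$, it is not realizable. For any certificate,
\[
\sum c_{\beta,t}\big((\beta,x^\circ)-t\big)=-\sum c_{\beta,t}\,t\le0,
\]
while every term on the left is nonnegative. Hence the certificate is supported on the pairs $(\beta_i,t_i)$, and it takes a constant value $c>0$ on them.
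\end{proof}

\subsection{Holes}
We use the standard coordinates for $\Phi_n$, so that the roots $e_i-e_j$ with $i<j$ are positive. In type $A$ we may work in $\bbR^n$. A \emph{hole} of $\Gamma_S(Z)$ is an induced cycle $v_1,\dots,v_L$ with $L\ge3$. Its \emph{gains} are the numbers $t_i=h(v_{i+1})-h(v_i)$, with indices taken modulo $L$.

\begin{cor}\label{cor-hole}
If some $\Gamma_S(Z)$ has a hole of length $L\le n$ with gains $t_1,\dots,t_L$, then \eqref{eq-lower} holds for $\Phi_n$.
\end{cor}

\begin{proof}
List the vertices of the hole in the order $\lhd$. Let the first $L$ coordinates of $x^\circ$ be their heights plus a large constant, and choose the other coordinates much larger and far apart. The hyperplanes through $x^\circ$ then correspond exactly to the edges of the hole, so Lemma \ref{lemma-point} applies.
\end{proof}

\begin{lemma}\label{lemma-width}
If all degrees in $\Gamma_S(Z)$ lie between $1$ and $D$, then each height is taken by at most $2D|S|$ elements of $Z$.
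\end{lemma}

\begin{proof}
Fix a height $a$ and a level $s\in S$. Consider the elements $v$ of height $a$ for which some $u\lhd v$ has height $a+s$. The first element of height $a+s$ in the order $\lhd$ is adjacent to all of them, so there are at most $D$ of them. Similarly, at most $D$ elements $u$ of height $a$ have some $v\rhd u$ of height $a-s$. Every element of height $a$ has a neighbour, so it is counted for some $s$.
\end{proof}

This is a quantitative form of the fact that long paths are not letter graphs over a fixed alphabet \cite{Pe}.

\subsection{Closed walks}
In this subsection $S\subset\bbZ$. Let $I_n$ be $\{1,\dots,n\}$ in type $A$, let it be $\{\pm1,\dots,\pm n\}$ in types $C$ and $D$, and let it be $\{0,\pm1,\dots,\pm n\}$ in type $B$. Order it by
\[
1\lhd2\lhd\dots\lhd n\lhd0\lhd-n\lhd\dots\lhd-1,
\]
and put $e_{-i}=-e_i$ and $e_0=0$. Every root has the form $e_v-e_u$, and such a root is positive if and only if $v\lhd u$. For distinct $u,v\in I_n$, the vector $e_v-e_u$ is a root except when $v=-u$ in types $B$ and $D$.

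Given $\eps$, draw an arc $u\to v$ of \emph{gain} $g$ whenever $(e_v-e_u,g)\in\eps$. Outside type $A$, each such arc comes with a \emph{mirror} arc $-v\to-u$ of the same gain. A closed walk is \emph{bad} if its total gain is nonnegative. The following is the usual criterion for difference constraints; in type $A$ see \cite{Het}.

\begin{lemma}\label{lemma-walk}
A sign vector is realizable if and only if it has no bad closed walk. A bad closed walk gives a certificate whose weight is the sum of its positive gains.
\end{lemma}

\begin{proof}
Counting how often each pair $(\beta,t)$ is used along a bad closed walk gives the certificate. Suppose that there is no bad closed walk. After all gains are increased by a small $\eta>0$, every cycle still has negative gain. Let $y_v$ be the largest gain of a walk ending at $v$, the empty walk included. Then $y_v-y_u>g$ for each original arc $u\to v$ of gain $g$. In type $A$ the point $y$ realizes $\eps$. In the other types, averaging each arc with its mirror shows that $x_i=(y_i-y_{-i})/2$ realizes $\eps$.
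\end{proof}

Let $Z=(v_0,\dots,v_{L-1})$ be a shortest bad closed walk, and let $t\ge0$ be its total gain. Its vertices are distinct, since otherwise it would be the union of two shorter closed walks, one of them bad. Let $h(v_j)$ be the total gain from $v_0$ to $v_j$. This makes $Z$ a labelled set, and $v_j$ is adjacent to $v_{j+1}$ in $\Gamma_S(Z)$ for $0\le j\le L-2$.

\begin{lemma}\label{lemma-chord}
Let $i<j$. Suppose that $v_i$ and $v_j$ are not consecutive on the cycle and that $\beta=e_{v_j}-e_{v_i}$ is a root. Put $p=h(v_j)-h(v_i)$. Then $S_\beta$ does not meet $[p-t,p]$.
\end{lemma}

\begin{proof}
Suppose that $r\in S_\beta\cap[p-t,p]$. If $(\beta,r)\in\eps$, the arc $v_i\to v_j$ and the part of $Z$ from $v_j$ to $v_i$ form a closed walk of gain $r+t-p\ge0$. Otherwise there is an arc $v_j\to v_i$ of gain $-r$, which together with the part of $Z$ from $v_i$ to $v_j$ has gain $p-r\ge0$. Both walks are shorter than $Z$.
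\end{proof}

\section{Double strands and the classification}

We first dispose of Theorem \ref{thm-main}(i). Let $s,t\in S$ be nonzero with $s/t$ irrational. Take elements $u_1\lhd u_2\lhd u_3\lhd u_4$ of heights $s+t$, $s$, $t$, $0$. Then $u_1,u_2,u_4,u_3$ is a cycle of $\Gamma_S$. If $s+t\in S$, then $u_1,u_2,u_4$ is a hole. If $s-t\in S$, then $u_2,u_3,u_4$ is a hole. Otherwise the $4$-cycle is a hole. In each case the absolute values of the gains include both $|s|$ and $|t|$, so the set in \eqref{eq-lower} is empty and $\kappa=\infty$.

For the rest of this section $S$ is primitive. The heights of adjacent elements differ by at most $M$.

In a double strand of span $N\geq 1$, we may replace $X$ and $Y$ by shortest paths from a height $\le0$ to a height $\ge N$. They are then induced paths, their inner vertices have heights strictly between $0$ and $N$, and their ends have heights in $[1-M,0]$ and $[N,N+M-1]$. We call such a double strand \emph{reduced}.

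\subsection{Sets that split}

\begin{prop}\label{prop-long}
If $S$ splits, then there is $\delta>0$ with $\kappa(\Phi_n,S)\ge\delta n$ for all large $n$.
\end{prop}

\begin{proof}
Take a reduced double strand $X\sqcup Y$ of large span $N$. We first join the upper ends of $X$ and $Y$ by adding new elements.

Given an element $u$ and $s\in S$, a new element of height $h(u)+s$ placed first in the order is adjacent to $u$. So is a new element of height $h(u)-s$ placed last. Since $\gcd S=1$, a bounded number of such steps leads from the upper end of $X$ to an element $z$ with the same height as the upper end $y$ of $Y$. One more element, of height $h(y)+s$ and placed first, is adjacent to both $z$ and $y$.

Join the lower ends in the same way. There is a constant $C\ge M$, depending only on $S$, such that every new element has height within $C$ of $0$ or of $N$.

Assume $N>2C+4M$, and choose $x\in X$ with $|h(x)-N/2|\le M$. Its only neighbours in the enlarged graph are its two neighbours $x',x''$ on the path $X$, and these are not adjacent. They are joined by a path that avoids $x$ and runs through $Y$. A shortest path from $x'$ to $x''$ avoiding $x$ therefore forms a hole with $x$.

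This hole contains a new element, because $X\setminus\{x\}$ has no path from $x'$ to $x''$ and no edge joins $X$ to $Y$. Two of its heights therefore differ by at least $N/2-M-C$, so at least $(N/2-M-C)/M$ of its gains are positive. Each positive gain contributes at least $1$ to the right side of \eqref{eq-lower}.

On the other hand, all heights of the hole lie in $[-C,N+C]$. By Lemma \ref{lemma-width}, its length is at most $4|S|(N+2C+1)$. Apply Corollary \ref{cor-hole} with $N=\lfloor n/(4|S|)\rfloor-2C-1$.
\end{proof}

A shortest bad closed walk has length at most $|I_n|\le2n+1$. Hence $\kappa(\Phi_n,S)\le(2n+1)M$ by Lemma \ref{lemma-walk}, and Theorem \ref{thm-main}(ii) follows.

\subsection{Sets that do not split}
The next proposition is the main step. In types $B$ and $D$ there is no hyperplane between $v$ and $-v$, so a shortest bad walk may have chords of this form in $\Gamma_S$. We show that these chords are confined to a bounded range of heights.

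\begin{prop}\label{prop-short}
Suppose that $S$ has no double strand of span $N$. Then every non-realizable sign vector of $\caA_S(\Phi_n)$ has a bad closed walk of length at most
\[
L_0:=6|S|(4N+50M+1).
\]
\end{prop}

\begin{proof}
Let $Z$, $L$, $t$ and $h$ be as in \S2.3. We may assume $L\ge4$.

\emph{Step 1: $t\le4M$.} Suppose that $t>4M$. Then $h(v_{L-1})\ge t-M>3M$. Since $h(v_0)=0$ and the steps are at most $M$, there is a vertex with height in $[M+1,2M]$ and another with height in $[2M+1,3M]$. Neither is consecutive to $v_0$, and at least one of them is not $-v_0$. If $p$ is its height, then $[p-t,p]$ contains $[-M,M]$. This contradicts Lemma \ref{lemma-chord}. In particular, $|h(v_{L-1})|\le5M$.

\emph{Step 2: if $u,u'\in Z$, $u'\ne-u$ and $h(u')-h(u)>5M$, then $(\beta,r)\in\eps$ for $\beta=e_{u'}-e_u$ and every $r\in S_\beta$.} By Step 1, $u$ and $u'$ are not consecutive on the cycle. The part of $Z$ from $u$ to $u'$ has gain $h(u')-h(u)$ or $h(u')-h(u)+t$, which exceeds $5M$. An arc $u'\to u$ of gain $-r$ would close it to a bad walk shorter than $Z$.

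\emph{Step 3: the heights are large.} By Lemma \ref{lemma-chord}, every edge of $\Gamma_S(Z)$ joins two consecutive vertices of the cycle or has the form $\{v,-v\}$. So all degrees lie between $1$ and $3$, and each height occurs at most $6|S|$ times by Lemma \ref{lemma-width}. Put $R=2N+25M$, and suppose that $L>L_0=6|S|(2R+1)$. Then $|h(v_k)|>R$ for some $k$ with $0<k<L-1$.

Let $J=[6M,R-M]$ if $h(v_k)>0$, and let $J=[M-R,-6M]$ otherwise. Both of the paths
\[
P=(v_0,\dots,v_{k-1}),\qquad Q=(v_{k+1},\dots,v_{L-1})
\]
of $\Gamma_S(Z)$ run from one side of $J$ to the other. The heights of $v_0$ and $v_{L-1}$ lie outside $J$. Apart from a possible edge $\{v_0,v_{L-1}\}$, every edge between $P$ and $Q$ is a \emph{rung} $\{v,-v\}$ with $v\in P$.

\emph{Step 4: the rungs are close together.} Let $\{v,-v\}$ and $\{v',-v'\}$ be rungs with $v,v'\in P$, and suppose that $h(v')-h(v)>7M$. Then $h(-v')-h(-v)>5M$. Also $v'\ne-v$, since $-v\in Q$. Put $\beta=e_{v'}-e_v$ and take $r\in S_\beta$. Step 2 for $(v,v')$ gives $(\beta,r)\in\eps$. Step 2 for $(-v,-v')$ gives $(-\beta,-r)\in\eps$. This is impossible. Hence the heights of all ends of rungs lie in an interval of length $9M$.

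The interval $J$ contains $2N+18M+1$ integers. It therefore contains an interval $[c-M,c+N+M]$ in which no end of a rung has its height. Take minimal subpaths of $P$ and of $Q$ that join a height $\le c$ to a height $\ge c+N$. Their heights lie in this interval, so there is no edge between them. After $c$ is subtracted from all heights, they form a double strand of span $N$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor-const}
In the situation of Proposition \ref{prop-short}, we have $\kappa(\Phi_n,S)=\kappa(\Phi_{L_0},S)\le ML_0$ for all $n\ge L_0$.
\end{cor}

\begin{proof}
A sign vector for $\Phi_n$ extends to $\Phi_{n+1}$ by choosing, for each new hyperplane, the pair $(\beta,t)$ in which $\beta$ has a positive coefficient on $e_{n+1}$. No certificate can use the new pairs. Thus $\kappa(\Phi_n,S)$ is nondecreasing in $n$.

Conversely, let $n\ge L_0$. By Proposition \ref{prop-short}, a non-realizable sign vector for $\Phi_n$ remains non-realizable when restricted to the roots supported on some $L_0$ coordinates. These roots form a copy of $\Phi_{L_0}$ with its standard positive system. So the sign vector has a certificate of weight at most $\kappa(\Phi_{L_0},S)$. The upper bound $ML_0$ follows from Lemma \ref{lemma-walk}.
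\end{proof}

This proves Theorem \ref{thm-main}(iii).

\subsection{A finite criterion}
We finish with a pumping argument of the kind used for finite automata.

\begin{prop}\label{prop-pump}
If $S$ has a double strand of span $N\ge N_0$, then it has one of larger span.
\end{prop}

\begin{proof}
Let $Z=X\sqcup Y$ be reduced of span $N$. By Lemma \ref{lemma-width}, each height occurs at most $4|S|$ times. For $0\le c<N$, put
\[
Z_c=\{v\mid h(v)\le c\},\qquad U_c=\{v\mid h(v)>c-M\},\qquad F_c=Z_c\cap U_c.
\]
Every edge lies in $Z_c$ or in $U_c$, and $|F_c|\le w$. List $F_c$ in the order $\lhd$. The \emph{state} at $c$ records for each element of this list
\begin{itemize}
\item[$\bullet$] its height minus $c$, and whether it lies in $X$ or in $Y$;
\item[$\bullet$] the first position in the list to which it is connected within $Z_c$;
\item[$\bullet$] whether it is connected within $Z_c$ to an element of height $\le0$.
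\end{itemize}
There are at most $\sum_{j=0}^w(4Mw)^j<N_0$ states. So two values $c<c'$ have the same state.

Take $Z_{c'}$ and a copy of $U_c$ with all heights raised by $c'-c$. Glue them by identifying $F_{c'}$ with the copy of $F_c$. The heights, the orders and the partitions into $X$ and $Y$ agree on the common part. We may therefore extend the two orders to a linear order on the union. Elements of $Z_{c'}\setminus F_{c'}$ have height at most $c'-M$, and elements of the copy of $U_c\setminus F_c$ have height greater than $c'$. Hence every edge of the union lies in one of the two pieces, and no edge joins an $X$-element to a $Y$-element.

Cut the original path $X$ into maximal segments inside $Z_c$ and remaining edges, which lie in $U_c$. The first segment joins a height $\le0$ to $F_c$, and every other segment has both ends in $F_c$. Since the states agree, each segment can be replaced by a path in $X\cap Z_{c'}$ with the corresponding ends. This gives a walk of $X$-elements in the union from a height $\le0$ to a height $\ge N+c'-c$. The same applies to $Y$. The two walks form a double strand of span $N+c'-c$.
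\end{proof}

Thus $S$ splits if and only if it has a double strand of span $N_0$. A reduced one has at most $4|S|(N_0+2M)$ elements, with heights in a fixed finite interval, so its existence is decided by a finite search.

If there is none, the eventual value of $\kappa$ is given by Corollary \ref{cor-const} with $N=N_0$. It is computable, because for a given sign vector and a given $k$, equation \eqref{eq-sum} amounts to finitely many linear programs. This completes the proof of Theorem \ref{thm-main}.

\begin{rmk}\label{rmk-zero}
The upper bounds in this section come from closed walks whose total length is controlled. The lower bounds count only terms of nonzero level. So the three cases of Theorem \ref{thm-main} are unchanged if one also limits the number of level-zero terms in \eqref{eq-sum} to $k$.
\end{rmk}

\section{The classification: explicit sets of levels}

Reversing the order $\lhd$ turns $\Gamma_S$ into $\Gamma_{-S}$. Hence $S$ splits if and only if $-S$ does.

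\subsection{A necessary condition for boundedness}

\begin{lemma}\label{lemma-nec}
Let $S$ be primitive with $M\in S$, and suppose that $S$ does not split. If $0<d<M$ and $d\notin S$, then both $M-d$ and $d-M$ belong to $S$.
\end{lemma}

\begin{proof}
Let $i$ run over a long interval of integers. Take elements $x_i$ of height $iM$ and $y_i$ of height $iM+d$, with $x_{i+1}\lhd x_i$ and $y_{i+1}\lhd y_i$. Then $X=\{x_i\}$ and $Y=\{y_i\}$ are paths. The only mixed pairs whose heights differ by at most $M$ are $\{x_i,y_i\}$ and $\{y_i,x_{i+1}\}$.

If $M-d\notin S$, interleave the orders so that $x_{i+1}\lhd y_i\lhd x_i$. If $d-M\notin S$, put all of $Y$ before all of $X$. In either case none of these pairs is an edge, so $S$ splits.
\end{proof}

\subsection{Transitive sets}
On a labelled set, write $u\prec v$ if $h(u)<h(v)$, or if $h(u)=h(v)$ and $u\lhd v$.

\begin{lemma}\label{lemma-umbrella}
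Let $S\subset\bbZ$ be transitive, and let $Z$ have integer heights. If $u\prec y\prec v$ and $u$ is adjacent to $v$, then $y$ is adjacent to $u$ or to $v$.
\end{lemma}

\begin{proof}
For $a\prec b$, put $\sigma(a,b)=h(b)-h(a)$ if $b\lhd a$, and $\sigma(a,b)=h(a)-h(b)$ if $a\lhd b$. Then $a$ and $b$ are adjacent if and only if $\sigma(a,b)\in S$. Moreover, $\sigma(a,b)>0$ if and only if $b\lhd a$.

Suppose that $s=\sigma(u,y)$ and $t=\sigma(y,v)$ lie outside $S$. If both are positive, or both are nonpositive, then $\sigma(u,v)=s+t$. This lies outside $S$, either by \eqref{eq-trans} or because one of $s,t$ is zero. In the remaining case $\sigma(u,v)=\pm(s-t)$, which lies outside $S$ by \eqref{eq-trans}.
\end{proof}

\begin{cor}\label{cor-trans}
A primitive transitive set has no double strand of span $M+1$, and the associated graphs $\Gamma_S(Z)$ with integer heights have no hole of length at least $5$.
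\end{cor}

\begin{proof}
In a double strand of span $M+1$, some $y\in Y$ has height in $[1,M]$. The connected set $X$ has elements on both sides of $y$ for $\prec$, so it has an edge $\{u,v\}$ with $u\prec y\prec v$. This contradicts Lemma \ref{lemma-umbrella}.

The second statement is the well-known fact that cocomparability graphs have no long holes \cite{Ga}. We recall the argument. Let $v_0$ be the $\prec$-smallest vertex of a hole $\dots,v_{-1},v_0,v_1,v_2,\dots$ of length at least $5$, and assume $v_1\prec v_{-1}$. Lemma \ref{lemma-umbrella} for the edge $\{v_0,v_{-1}\}$ gives $v_{-1}\prec v_2$. The same lemma for the edge $\{v_1,v_2\}$ then makes $v_{-1}$ adjacent to $v_1$ or to $v_2$, which is false.
\end{proof}

\begin{example}\label{exam-245}
The set $S=\{\pm2,\pm4,\pm5\}=-S$ is not transitive, since $1\notin S$ and $1+1\in S$. We show that it has no double strand of span $100$. Here two elements are adjacent exactly when their heights differ by $2$, $4$ or $5$.

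Suppose that $X\sqcup Y$ is such a double strand. No height occurs in both $X$ and $Y$, since every element has a neighbour in its own strand. Suppose that $X$ has an edge with heights $a$ and $a+5$ in $[0,100]$. Then $Y$ has a height in $[a+1,a+4]$, and each of these four numbers differs by $2$ or $4$ from $a$ or from $a+5$. So there is no such edge in $X$, and likewise none in $Y$.

A shortest path in $X$ from a height $\le5$ to a height $\ge95$ therefore has steps $\pm2$ and $\pm4$ only. Its heights have a fixed parity, and of any two numbers $a,a+2\in[5,95]$ of that parity, at least one is a height of $X$. The same holds for $Y$. The two parities differ, since otherwise $X$ and $Y$ would have heights that are equal or differ by $2$.

Let $y$ be a height near $50$ on the path in $Y$. We now use repeatedly that no height of $X$ differs by $5$ from a height of $Y$.
\begin{itemize}
\item[$\bullet$] $X$ misses $y\pm5$, so it contains the heights $y\pm3$.
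\item[$\bullet$] Hence $Y$ misses $y+2$ and $y+8$, so it contains $y+4$ and $y+6$.
\item[$\bullet$] Hence $X$ misses both $y-1$ and $y+1$.
\end{itemize}
The last statement is impossible.
\end{example}

\subsection{Proof of Theorem \ref{thm-explicit}}
By Theorem \ref{thm-main}, a primitive set is bounded if and only if it does not split. Part (iv) thus follows from Corollary \ref{cor-trans} and Example \ref{exam-245}.

For (i), we may assume $M\in S$. By Lemma \ref{lemma-nec}, $S$ contains $d$ or $d-M$ for each $0<d<M$. Together with $M$, this gives $M$ distinct elements.

If $S$ is bounded and has no negative element, then Lemma \ref{lemma-nec} gives $[1,M]\subseteq S$. This proves the necessity in (ii). Applied to $S$ and to $-S$, it also proves the necessity in (iii).

It remains to consider $S=[a,b]$ with $a\le1$ and $b\ge-1$. Replacing $S$ by $-S$ if necessary, assume $b\ge-a$. A positive integer outside $S$ exceeds $b$, and a negative integer outside $S$ is less than $a$. This gives the first condition in \eqref{eq-trans}. If $s>0\ge t$ and $s\notin S$, then $s-t>b$ and $t-s<-b\le a$, which gives the second. So $S$ is transitive, and hence bounded. \qed

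\section{The smallest $k$: Shi, Catalan and Linial}

\subsection{The extended Shi and Catalan arrangements}
Here $\Phi$ is arbitrary of rank at least two, and $S$ is $[-m,m]$ or $[1-m,m]$. We prove Theorem \ref{thm-values}(i). The reduction to triples of roots is in the spirit of \cite{Shi,At}.

Let $\eps$ be non-realizable. Suppose first that $(\beta,r+1)\in\eps$ and $(-\beta,-r)\in\eps$ for some $\beta$ and $r$. These two pairs form a certificate of weight $\max\{r+1,0\}+\max\{-r,0\}\le m$. We may therefore assume that
\begin{equation}\label{eq-mono}
(\beta,t)\in\eps\ \text{ and }\ t-1\in S_\beta\quad\Longrightarrow\quad(\beta,t-1)\in\eps.
\end{equation}

By Lemma \ref{lemma-cert}, there is a nonempty list $(\beta_1,t_1),\dots,(\beta_L,t_L)$ of elements of $\eps$, possibly with repetitions, such that $\sum\beta_i=0$ and $\sum t_i\ge0$. Choose it with $L$ minimal, and then with $\sum t_i$ minimal. By \eqref{eq-mono} and $0\in S$, we have $\sum t_i=0$. Then $L\ge3$, since $\eps$ does not contain both sides of a hyperplane. No two of the $\beta_i$ are opposite, for otherwise either that pair or the rest of the list would be a shorter such list.

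We claim that there are $i$ and $j$ with
\begin{equation}\label{eq-merge}
(\beta_i,\beta_j)<0\quad\text{and}\quad t_i+t_j\in S_{\beta_i+\beta_j}.
\end{equation}
Note that the first condition makes $\beta_i+\beta_j$ a root \cite[\S9.4]{Hu}. If all the $t_i$ vanish, any pair with negative inner product will do, and such a pair exists because $\sum\beta_i=0$.

Otherwise let $I$ be the set of indices $i$ such that $t_i>0$, or $t_i=0$ and $\beta_i$ is negative. It is a nonempty proper subset of the indices. The vector $\rho=\sum_{i\in I}\beta_i$ is nonzero by the minimality of $L$. Since $\sum_{j\notin I}\beta_j=-\rho$, we have $(\beta_i,\beta_j)<0$ for some $i\in I$ and $j\notin I$.

In the Catalan case, $t_i\in[0,m]$ and $t_j\in[-m,0]$, so \eqref{eq-merge} holds. In the Shi case,
\[
t_i\in\begin{cases}[1,m]&\text{if }\beta_i>0,\\ [0,m-1]&\text{if }\beta_i<0,\end{cases}
\qquad
t_j\in\begin{cases}[1-m,0]&\text{if }\beta_j>0,\\ [-m,-1]&\text{if }\beta_j<0.\end{cases}
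\]
Thus $t_i+t_j$ lies in $S$ if both roots are positive, in $-S$ if both are negative, and in $S\cap(-S)$ otherwise. This proves the claim.

Put $\gamma=\beta_i+\beta_j$ and $r=t_i+t_j$. If $(\gamma,r)\in\eps$, we could shorten the list. Hence $(-\gamma,-r)\in\eps$, and
\[
(\beta_i,t_i),\quad(\beta_j,t_j),\quad(-\gamma,-r)
\]
form a certificate. Its three levels sum to zero, so its weight is the largest of their absolute values, which is at most $m$. Thus $\kappa\le m$.

For the lower bound we may assume $m\ge2$. Choose simple roots $\alpha_1,\alpha_2$ that are not orthogonal. Let $x^\circ$ satisfy $(\alpha_1,x^\circ)=1$ and $(\alpha_2,x^\circ)=m-1$, and let all other simple roots exceed $m$ at $x^\circ$. Then every positive root other than $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$ exceeds $m$ at $x^\circ$. Lemma \ref{lemma-point}, with $(t_1,t_2,t_3)=(1,m-1,-m)$, gives $\kappa\ge m$. \qed

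\subsection{The extended Linial arrangements}
Let $S=[1,m]$, and let $\Phi$ be $A_{n-1}$ or $C_n$ with $n\ge4$. We prove Theorem \ref{thm-values}(ii). In type $A$, the reduction to cycles of length at most four is known from \cite{PS,Het}. We include a proof that covers both types and keeps track of the weight.

Let $\eps$ be non-realizable. An arc $u\to v$ has positive gain if $v\lhd u$, and negative gain otherwise. A bad closed walk of length two therefore has weight at most $m$. So we may assume that there is none, and then \eqref{eq-mono} holds. Among the shortest bad closed walks, choose $Z$ with the least total gain $t$. Its length is $L\ge3$.

Suppose that $t>0$. By \eqref{eq-mono}, every gain is as small as possible, that is, equal to $1$ or $-m$. More than half of the gains are then positive, so there are two consecutive arcs $v_0\to v_1\to v_2$ of gain $1$. We have $v_2\lhd v_0$ and $1\in[2-t,2]$, so Lemma \ref{lemma-chord} forces $L=3$. The three gains cannot all be positive, and hence the weight is at most $2$.

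Suppose that $t=0$. In types $A$ and $C$, any two distinct elements of $I_n$ define a root, so $Z$ is a hole by Lemma \ref{lemma-chord}. Since $[1,m]$ is transitive, Corollary \ref{cor-trans} gives $L\le4$. If one of the two signs occurs only once among the gains, the weight is at most $m$. Otherwise each sign occurs twice, and the weight is at most $2m-1$ unless all four gains are $\pm m$. In that last case, dividing the certificate by $m$ gives weight $2$. Thus $\kappa\le\max\{2,2m-1\}$.

For the lower bound with $m\ge2$, take $u_1\lhd u_2\lhd u_3\lhd u_4$ of heights $2m-1$, $m-1$, $m$, $0$. Neither $2m-1$ nor $-1$ lies in $S$, so these elements form a hole with gains $\pm m$ and $\pm(m-1)$. Since $m$ and $m-1$ are coprime, Corollary \ref{cor-hole} gives $\kappa\ge2m-1$. For $m=1$, the heights $2,1,1,0$ give $\kappa\ge2$ in the same way. \qed

\begin{thebibliography}{99}

\bibitem{At} C.~A.~Athanasiadis, \emph{On a refinement of the generalized Catalan numbers for Weyl groups}, Trans. Amer. Math. Soc. \textbf{357} (2005), 179--196.

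\bibitem{Be} O.~Bernardi, \emph{Deformations of the braid arrangement and trees}, Adv. Math. \textbf{335} (2018), 466--518.

\bibitem{El} C.~C.~Elgot, \emph{Truth functions realizable by single threshold organs}, in: Switching Circuit Theory and Logical Design, AIEE, 1961, 225--245.

\bibitem{Ga} T.~Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 25--66.

\bibitem{HO} \emph{Height one alcoved polyhedra and semiacyclic sets of roots}, preprint (2026), arXiv:2612.11959.

\bibitem{Het} G.~Hetyei, \emph{Labeling regions in deformations of graphical arrangements}, preprint (2023).

\bibitem{Hu} J.~E.~Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.

\bibitem{Pe} M.~Petkov\v{s}ek, \emph{Letter graphs and well-quasi-order by induced subgraphs}, Discrete Math. \textbf{244} (2002), 375--388.

\bibitem{PS} A.~Postnikov and R.~P.~Stanley, \emph{Deformations of Coxeter hyperplane arrangements}, J. Combin. Theory Ser. A \textbf{91} (2000), 544--597.

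\bibitem{Sc} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{SS} D.~Scott and P.~Suppes, \emph{Foundational aspects of theories of measurement}, J. Symbolic Logic \textbf{23} (1958), 113--128.

\bibitem{Shi} J.-Y.~Shi, \emph{Sign types corresponding to an affine Weyl group}, J. London Math. Soc. (2) \textbf{35} (1987), 56--74.

\bibitem{TZ} A.~D.~Taylor and W.~S.~Zwicker, \emph{Simple Games}, Princeton University Press, 1999.

\end{thebibliography}

\end{document}
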